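\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sm}{sum}
\DeclareMathOperator{\pr}{par}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\hspace{0.6em}}

\title{A short proof that transposition of variables is hard to axiomatize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'eka, N\'emeti and Tuza proved that every equational axiom set for the representable polyadic equality algebras of finite dimension $\alpha\ge3$ has members with arbitrarily many variables in which a transposition, a cylindrification and a diagonal constant all occur. We give a short, self-contained proof of this theorem.

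We split a single atom that is fixed by all transpositions. The representations needed are then given by four one-line colourings of this atom, and no finite geometry or edge-colouring theorem is used. With small changes the proof works in infinite dimensions too, which answers a problem of the same authors.
\end{abstract}

\section{Introduction}\label{s:intro}

Swapping two variables throughout a formula is an easy thing to do. When only finitely many variables are available, however, the laws that this operation obeys up to logical equivalence are complicated. This was shown by Andr\'eka, N\'emeti and Tuza \cite{ANT}, and our aim is to prove their theorem more simply. Outside Section~\ref{s:inf}, $\alpha\ge3$ is finite.

Consider first-order logic with equality, with variables $v_i$ for $i<\alpha$, and with a relational vocabulary that includes infinitely many $\alpha$-place symbols. Its formulas, taken up to logical equivalence, form an algebra $\F$ whose operations $+,-,c_i,d_{ij}$ are given by $\lor,\neg,\exists v_i$ and $v_i=v_j$. We obtain $\F^+$ by adding the {\it transpositions} $p_{ij}$, which swap all occurrences of $v_i$ and $v_j$. The $c_i$ are called {\it cylindrifications} and the $d_{ij}$ {\it diagonal constants}.

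\bigskip\noindent
{\bf Theorem A} (Monk \cite{Mo}, Johnson \cite{Jo}). {\it Neither $\F$ nor $\F^+$ has a finitely axiomatizable equational theory.}

\bigskip\noindent
{\bf Problem B} (\cite[Problem 2]{Jo}, \cite[Problem 5.8]{HMT}). Can the equational theory of $\F^+$ be obtained from that of $\F$ by adding finitely many axioms?

\bigskip
The main result of \cite{ANT} is a strong negative answer.%
\footnote{For the place of this result among the other relative axiomatizability results, see \cite[Sec.~1]{AGyN}.}

\begin{theorem}[\cite{ANT}]\label{t:logic}
For every $n<\omega$, every equational axiom set for $\F^+$ has a member that contains more than $n$ algebraic variables, a transposition, a cylindrification and a diagonal constant.
\end{theorem}

For $n\ge2$ this equation also contains $+$, because a term without $+$ has at most one variable.

We shall work with relations instead of formulas. Let $[i,j]$ be the permutation that swaps $i$ and $j$. For a set $U$ and $X\subseteq U^\alpha$ put
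\begin{align*}
C_iX&=\{s\in U^\alpha\mid s\text{ agrees outside $i$ with some member of }X\},\\
D_{ij}&=\{s\in U^\alpha\mid s_i=s_j\},\\
P_{ij}X&=\{s\in U^\alpha\mid s\circ[i,j]\in X\}.
\end{align*}
A {\it polyadic equality set algebra} with base $U$ is a family of subsets of $U^\alpha$ closed under union, complement and all $C_i,D_{ij},P_{ij}$; these interpret $+,-,c_i,d_{ij},p_{ij}$. The class of such algebras is $Pse_\alpha$. A {\it set algebra} is a subalgebra of a reduct of a member of $Pse_\alpha$. The same equations hold in $\F^+$ and in $Pse_\alpha$ (Proposition~\ref{p:eq} in Section~\ref{s:logic}), so Theorem~\ref{t:logic} is equivalent to the following.

\begin{theorem}[\cite{ANT}]\label{t:alg}
For every $n<\omega$, every equational axiom set for $Pse_\alpha$ has a member that contains more than $n$ algebraic variables, a transposition, a cylindrification and a diagonal constant.
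\end{theorem}

As in \cite{ANT}, this comes from the existence of algebras that only just fail to be set algebras.

\begin{theorem}[\cite{ANT}]\label{t:main}
For every $n<\omega$ there is an algebra $\A$, of the same similarity type as $Pse_\alpha$, for which the following hold.
\begin{description}
\item[(i)] Some equation true in $Pse_\alpha$, with $p_{01}$ as its only transposition, fails in $\A$. In particular, $\A$ has no isomorphic copy in $Pse_\alpha$.
\item[(ii)] Every subalgebra of $\A$ generated by at most $n$ elements has an isomorphic copy in $Pse_\alpha$.
\item[(iii)] If we omit from $\A$ all transpositions, or all cylindrifications, or all diagonal constants, then the resulting reduct is isomorphic to a set algebra.
\end{description}
\end{theorem}

Theorem~\ref{t:alg} follows at once. An axiom set for $Pse_\alpha$ implies the equation in (i), so one of its members fails in $\A$. That member is true in $Pse_\alpha$. Hence it has more than $n$ variables by (ii), and it contains operations of all three kinds by (iii). The same argument proves the variant, also in \cite{ANT}, for set algebras in which $P_{01}$ is the only transposition.

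In Section~\ref{s:con} we build an algebra $\A_q$ for each odd positive integer $q$. Sections~\ref{s:non}, \ref{s:sub} and \ref{s:red} prove (i), (ii) and (iii) for $\A_q$ when $q\ge2^n$, and thereby Theorem~\ref{t:main}. Section~\ref{s:hist} says which ideas come from earlier work and where the savings are made. Section~\ref{s:inf} extends Theorems~\ref{t:alg} and \ref{t:main} to infinite $\alpha$, and Section~\ref{s:logic} supplies the link with formulas.

\section{The construction of $\A_q$}\label{s:con}

Fix an odd positive integer $q$, and let $\Z_q$ be the integers modulo $q$.

\step{1}
Let $V=\{0,1,\dots,\alpha\}\times\Z_q$. Call its $\alpha+1$ subsets $\{i\}\times\Z_q$ {\it blocks}, and let $G$ be the group of permutations of $V$ that map blocks onto blocks. Our base is the disjoint union
\[U=V\cup G.\]
The group $G$ acts on $V$, and on itself by left multiplication. So it acts on $U$, and coordinatewise on $U^\alpha$. The set operations commute with permutations of the base, hence the $G$-invariant subsets of $U^\alpha$ form an algebra $\B\in Pse_\alpha$. Its universe is denoted by $B$, and its atoms are the orbits.

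\step{2}
Let
\[R=\{s\in V^\alpha\mid\text{the entries of $s$ lie in pairwise different blocks}\},\]
and let $b\in R$ be given by $b_i=(i,0)$. Each $s\in R$ leaves exactly one block unused. Write $s_i=(\pi_s(i),a_i)$ for $i<\alpha$, and let $\pi_s(\alpha)$ be the index of the unused block. Then $\pi_s$ is a permutation of $\{0,\dots,\alpha\}$. Define
\[\pr(s)=\text{the parity of }\pi_s\ \in\Z_2,\qquad \sm(s)=\sum_{i<\alpha}a_i\ \in\Z_q.\]
With $a_\alpha=0$, the map $(i,a)\mapsto(\pi_s(i),a+a_i)$ belongs to $G$ and takes $b$ to $s$. Thus the invariant set $R$ is a single orbit, that is, an atom of $\B$. Clearly $P_{ij}R=R$ for all $i,j<\alpha$.

\step{3}
For a nonempty finite set $K$, we define an algebra $\B[K]$ in which $R$ is split into pieces indexed by $K$. Its elements are the pairs
\[(X,L)\qquad\text{where }X\in B,\quad X\cap R=\emptyset,\quad L\subseteq K.\]
As $R$ is an atom, every element of $B$ is $X$ or $X\cup R$ for such an $X$. We identify $X$ with $(X,\emptyset)$ and $X\cup R$ with $(X,K)$. The Boolean operations act componentwise, with unit $(U^\alpha-R,K)$, and
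\[d_{ij}=D_{ij},\qquad p_{ij}(X,L)=(P_{ij}X,L),\qquad
c_i(X,L)=\begin{cases}C_iX&\text{if }L=\emptyset,\\ C_i(X\cup R)&\text{if }L\ne\emptyset.\end{cases}\]
Since $P_{ij}R=R$, the operation $p_{ij}$ is well defined and $\B$ is a subalgebra of $\B[K]$. Finally, put
\[\A_q=\B[\Z_2\times\Z_q].\]

All our representations will come from {\it colourings}, by which we mean surjections $\chi:R\to K$. A colouring is {\it symmetric} if $\chi(s\circ[i,j])=\chi(s)$ for all $s\in R$ and $i,j<\alpha$. It is {\it big} if for all $s\in R$, $i<\alpha$ and $k\in K$, some member of $R$ of colour $k$ agrees with $s$ outside $i$. For example, $\sm$ is symmetric and big.

\begin{lemma}\label{l:col}
Let $\chi:R\to K$ be a colouring. Then $h(X,L)=X\cup\chi^{-1}(L)$ is a Boolean embedding of $\B[K]$ into the power set of $U^\alpha$, and it preserves the diagonal constants. It preserves the cylindrifications if $\chi$ is big, and the transpositions if $\chi$ is symmetric.
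\end{lemma}

\begin{proof}
The colour classes are nonempty and partition $R$, so $h$ is a Boolean embedding. It is the identity on $B$, which contains all $d_{ij}$ and all values of the $c_i$. If $\chi$ is big, then $C_i\chi^{-1}(L)=C_iR$ for $L\neq\emptyset$. If $\chi$ is symmetric, then $P_{ij}\chi^{-1}(L)=\chi^{-1}(L)$. The last two claims follow, because $C_i$ and $P_{ij}$ distribute over unions.
\end{proof}

Step 3 and Lemma~\ref{l:col} use only that $R$ is an atom fixed by all $P_{ij}$. They apply to any set algebra with such an atom, with or without diagonal constants.

\section{Nonrepresentability of $\A_q$}\label{s:non}

In this section $K=\Z_2\times\Z_q$. Let $\Gamma$ be the graph on $\{0,1,2,\alpha\}\times\Z_q$ in which two vertices are adjacent when they lie in different blocks. We regard $\Gamma$ as a set of ordered pairs. The equation that fails in $\A_q$ will say that the ordered triangles of $\Gamma$ cannot be split into $2q$ big pieces, each symmetric in its first two places.

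We write terms in logical notation, with $\exists v_i$ for $c_i$, with $v_i=v_j$ for $d_{ij}$, and with the usual derived connectives. For an algebraic variable $S$ we use the abbreviations
\begin{align*}
S(v_0,v_1)&=c_2S,\\
S(v_0,v_2)&=c_1(d_{12}\cdot S(v_0,v_1)),\\
S(v_1,v_2)&=c_0(d_{01}\cdot S(v_0,v_2)).
\end{align*}
The {\it tail} of a sequence is its part after the first three entries; it is empty if $\alpha=3$. Over a fixed tail, each element of a set algebra is a ternary relation, and the operations with indices below $3$ act on these relations in the usual way. The three terms above then denote one and the same binary relation, applied to the variables shown. So, over a fixed tail, the terms below can be read as ordinary formulas.

Take algebraic variables $N$, $F_u$ for the vertices $u$ of $\Gamma$, and $Q_k$ for $k\in K$. Define
\begin{align*}
\sigma={}&\exists v_0\Big[\bigwedge_u\exists v_1\forall v_2\big(F_u(v_0,v_2)\leftrightarrow v_1=v_2\big)\\
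&\quad\land\bigwedge_{u\ne w}\neg\exists v_1\big(F_u(v_0,v_1)\land F_w(v_0,v_1)\big)\\
&\quad\land\ \forall v_1v_2\Big(N(v_1,v_2)\leftrightarrow\bigvee_{(u,w)\in\Gamma}\big(F_u(v_0,v_1)\land F_w(v_0,v_2)\big)\Big)\Big],\\[4pt]
\rho={}&N(v_0,v_1)\land N(v_0,v_2)\land N(v_1,v_2),\\[4pt]
\kappa={}&\forall v_0v_1v_2\Big[\bigwedge_{k\neq l}\neg(Q_k\land Q_l)\\
&\quad\land\bigwedge_k\big((Q_k\to\rho)\land(\rho\to\exists v_1Q_k)\land(Q_k\to p_{01}Q_k)\big)\Big].
\end{align*}
Thus $\sigma$ says that there is a point $a$ such that $F_u(a,f(u))$ defines an injective function $f$ on the vertices of $\Gamma$, and $N$ is the image of $\Gamma$ under $f$. Let $e_q$ be the equation $\sigma\cdot\kappa=0$. The next two lemmas prove Theorem~\ref{t:main}(i).

\begin{lemma}\label{l:true}
The equation $e_q$ is true in $Pse_\alpha$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ and $\kappa$ both hold over some tail. By $\sigma$ we may identify $N$ with $\Gamma$, so $\rho$ is the set of ordered triangles of $\Gamma$. Fix $k\in K$ and a vertex $w$, and let $M$ be the set of the $3q$ neighbours of $w$.

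For $u\in M$ there are exactly $2q$ triangles $(u,u',w)$, and in each of them $u'\in M-\{u\}$. By $\kappa$, the $2q$ relations $Q_l$ are disjoint sets of triangles, and each contains at least one of these $2q$ triangles. So each contains exactly one. Hence $(u,u',w)\in Q_k$ defines a map $u\mapsto u'$ of $M$ into itself without fixed points. This map is an involution, because $Q_k$ is symmetric in its first two places. That is impossible, as $|M|=3q$ is odd.
\end{proof}

\begin{lemma}\label{l:false}
The equation $e_q$ fails in $\A_q$.
\end{lemma}

\begin{proof}
Evaluate the variables by
\[N=R,\qquad F_u=\{s\in U^\alpha\mid s_0\in G,\ s_1=s_0(u)\},\qquad Q_k=(\emptyset,\{k\}).\]
The sets $F_u$ are $G$-invariant, so $\sigma$ and $\rho$ are computed in the set algebra $\B$.

A tail of a member of $R$ leaves four blocks unused. Three points complete it to a member of $R$ exactly when they lie in three different ones among these four. So, over this tail, $N(v_0,v_1)$ is the graph that joins points from different unused blocks, and its triangles are the triples in $R$. Over any other tail, $\rho$ and $R$ are both empty. Therefore $\rho=R$.

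Over the tail of $b$, the graph just described is $\Gamma$. Taking the identity element of $G$ for $a$ gives $f(u)=u$, so $b\in\sigma$.

By Step 3, the $Q_k$ are pairwise disjoint, $Q_k\le R\le C_1R=c_1Q_k$, and $p_{01}Q_k=Q_k$. As $\rho=R$, this gives $\kappa=1$. Thus $\sigma\cdot\kappa=\sigma\ne0$.
\end{proof}

\section{Representable subalgebras of $\A_q$}\label{s:sub}

We prove Theorem~\ref{t:main}(ii) for $q\ge2^n$. Take elements $(X_m,L_m)$, $m<n$, of $\A_q$. The sets $L_m$ cut $\Z_2\times\Z_q$ into at most $2^n$ nonempty cells; let $K'$ be the set of these cells. By the definition of the operations, $(X,L)\mapsto(X,\bigcup L)$ embeds $\B[K']$ into $\A_q$, and its range contains the given elements. So it suffices to show that $\B[K']$ has an isomorphic copy in $Pse_\alpha$.

Since $|K'|\le q$, there is a surjection $g:\Z_q\to K'$. The colouring
\[\chi(s)=g(\sm(s))\]
is big and symmetric, so the embedding of Lemma~\ref{l:col} preserves all operations.

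\section{Representable reducts of $\A_q$}\label{s:red}

Each of the three cases of Theorem~\ref{t:main}(iii) follows from Lemma~\ref{l:col} and a colouring with values in $K=\Z_2\times\Z_q$.

\medskip\noindent{\bf Without transpositions.} The colouring
\[\chi(s)=(\pr(s),\sm(s))\]
is big. Indeed, the entry $s_i$ may be kept in its block or moved to the unused one. Moving it replaces $\pi_s$ by $\pi_s\circ[i,\alpha]$, and so changes the parity. In either block, the position of the entry can be chosen to give any prescribed sum.

\medskip\noindent{\bf Without cylindrifications.} Let $\delta(s)=0$ if $\pi_s(\alpha)=\alpha$, and $\delta(s)=1$ otherwise. The map
\[\chi(s)=(\delta(s),\sm(s))\]
is onto $K$. It is symmetric, since it depends only on the set of entries of $s$.

\medskip\noindent{\bf Without diagonal constants.} We pass to the base $U\times\Z_2$, and write its sequences as pairs $(s,t)\in U^\alpha\times\Z_2^\alpha$. The map $X\mapsto X'=X\times\Z_2^\alpha$ is injective and preserves $+,-,C_i,P_{ij}$. So it takes the diagonal-free reduct of $\B$ isomorphically onto a set algebra $\B'$. The diagonal-free reduct of $\A_q$ is then isomorphic to $\B'[K]$, formed by splitting the atom $R'$. Put $\lambda(t)=\sum_{i<\alpha}t_i\in\Z_2$. The colouring
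\[\chi(s,t)=(\lambda(t),\sm(s))\]
of $R'$ is symmetric. It is also big, as $t_i$ controls its first component and $s_i$ its second.

\medskip
This completes the proof of Theorem~\ref{t:main}, and hence of Theorem~\ref{t:alg}.

\section{On the construction}\label{s:hist}

The overall plan is that of \cite{ANT}: split an atom into big pieces, declare the pieces to be symmetric, and refute this by a fixed-point-free involution of an odd set. Section 9 of \cite{ANT} traces this parity argument to unpublished notes of Andr\'eka and N\'emeti. Merging pieces for small subalgebras, and doubling the base for the diagonal-free reduct, are taken from \cite{ANT} as well. Several of the tools are older. J\'onsson \cite{J91} used nonrepresentable algebras whose $n$-generated subalgebras are representable. Andr\'eka \cite{A97} combined this with splitting, obtained big pieces from sums in a cyclic group, and enlarged the base to represent diagonal-free reducts. Controlling the size of a set by finitely many functions is likewise a familiar device.

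The simplification comes from two changes.

The first is the choice of the atom. The atom split in \cite{ANT} is moved by transpositions. So its permuted copies must be split too, and the new transpositions must be defined coherently on all their pieces. The splittings themselves come from matchings and from edge-colourings of complete graphs. Our $R$ is fixed by every transposition, so there are no copies, and $p_{ij}$ leaves the pieces where they are. The spare block provides the colouring by parity, which doubles the number of big pieces but is not symmetric. The bound $p>2^{\alpha!n}+1$ on the odd prime power of \cite{ANT} becomes the bound $q\ge2^n$ on an odd number.

The second concerns cardinalities, which \cite{ANT} fixes by means of affine planes and Lyndon relation algebras. We put the group $G$ into the base instead. One point of $G$ names every vertex of $\Gamma$, yet no symmetry is lost. Taking all invariant relations then spares us the description of a generated algebra.

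\section{On infinite dimensions}\label{s:inf}

For an infinite ordinal $\alpha$, define $Pse_\alpha$ as in Section~\ref{s:intro}. The variety it generates is the class $RQEA_\alpha$ of representable quasi-polyadic equality algebras. Problem 3 of \cite{ANT} asks whether equations in finitely many variables can axiomatize $RQEA_\alpha$, either outright or over the representable cylindric algebras. A negative answer to the first question was proposed by Sain and Thompson \cite{ST} and by Sayed Ahmed (see \cite{Say}), but \cite[Sec.~10]{ANT} reports gaps in the published arguments. Our bound on $q$ does not involve $\alpha$, and the proof carries over.

\begin{theorem}\label{t:inf}
Theorems~\ref{t:alg} and \ref{t:main} hold for every infinite ordinal $\alpha$. Hence both questions above have a negative answer.
\end{theorem}

\begin{proof}
The blocks are indexed by $\alpha\cup\{\alpha\}$, as before. We make three changes.

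In Step 1, keep in $G$ only the permutations that move finitely many points.

In Step 2, keep in $R$ only the sequences $s$ for which $J=\{i\mid s_i\ne b_i\}$ is finite. The entries $s_i$ with $i\in J$ lie in distinct blocks indexed by members of $J\cup\{\alpha\}$, so exactly one block is still unused. Moreover, $\pi_s$ moves only finitely many indices, and only finitely many $a_i$ are nonzero. Thus $\pr(s)$ and $\sm(s)$ are defined, and the map in Step 2 that takes $b$ to $s$ belongs to $G$. So $R$ is again an atom fixed by all $P_{ij}$.

In Section~\ref{s:red}, let $\lambda:\Z_2^\alpha\to\Z_2$ be a linear functional that takes the value $1$ on every unit vector. One exists because the unit vectors are linearly independent. Changing one entry of $t$ changes $\lambda(t)$. Swapping two entries changes either none or two of them, so it preserves $\lambda(t)$.

The rest of Sections~\ref{s:con}--\ref{s:red}, and the deduction of Theorem~\ref{t:alg}, apply word for word. Finally, an axiom set over the representable cylindric algebras becomes an axiom set for $Pse_\alpha$ when we add equations without transpositions. The equations provided by Theorem~\ref{t:alg} contain transpositions, so they belong to the original set.
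\end{proof}

\section{From set algebras to formulas}\label{s:logic}

Let $\alpha$ be finite again. The passage from Theorem~\ref{t:alg} to Theorem~\ref{t:logic} rests on a standard fact,%
\footnote{See \cite[Sec.~4.3]{HMT} and \cite[Proposition 1]{ANT}.}
whose proof we recall.

\begin{prop}\label{p:eq}
The algebra $\F^+$ and the class $Pse_\alpha$ satisfy the same equations.
\end{prop}

\begin{proof}
Given a model with universe $W$, send each formula to the set of sequences in $W^\alpha$ that satisfy it. By induction on $\varphi$, a sequence $s$ satisfies $p_{ij}\varphi$ exactly when $s\circ[i,j]$ satisfies $\varphi$. So we get a homomorphism from $\F^+$ to the algebra of all subsets of $W^\alpha$. These homomorphisms separate the elements of $\F^+$, hence every equation true in $Pse_\alpha$ is true in $\F^+$.

Conversely, any finitely many subsets of $W^\alpha$, for $W\ne\emptyset$, lie in the range of one such homomorphism: take them as the interpretations of distinct $\alpha$-place symbols. So an equation that fails in a member of $Pse_\alpha$ fails in a homomorphic image of $\F^+$, and therefore in $\F^+$.
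\end{proof}

\begin{thebibliography}{99}

\bibitem{A97} H. Andr\'eka, Complexity of equations valid in algebras of relations. Part I: Strong non-finitizability. {\it Ann. Pure Appl. Logic} 89 (1997), 149--209.

\bibitem{AGyN} H. Andr\'eka, Z. Gyenis and I. N\'emeti, Permutations, substitutions and finite axiomatizability. arXiv:2512.12446.

\bibitem{ANT} H. Andr\'eka, I. N\'emeti and Zs. Tuza, Transposition of variables is hard to axiomatize. arXiv:2409.04088. (Also circulated as ``Transposition of variables is hard to describe''.)

\bibitem{HMT} L. Henkin, J. D. Monk and A. Tarski, {\it Cylindric Algebras, Part II}. North-Holland, Amsterdam, 1985.

\bibitem{Jo} J. S. Johnson, Nonfinitizability of classes of representable polyadic algebras. {\it J. Symb. Logic} 34 (1969), 344--352.

\bibitem{J91} B. J\'onsson, The theory of binary relations. In: {\it Algebraic Logic}, Colloq. Math. Soc. J\'anos Bolyai 54, North-Holland, 1991, 245--292.

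\bibitem{Mo} J. D. Monk, Nonfinitizability of classes of representable cylindric algebras. {\it J. Symb. Logic} 34 (1969), 331--343.

\bibitem{ST} I. Sain and R. J. Thompson, Strictly finite schema axiomatization of quasi-polyadic algebras. In: {\it Algebraic Logic}, Colloq. Math. Soc. J\'anos Bolyai 54, North-Holland, 1991, 539--571.

\bibitem{Say} T. Sayed Ahmed, The class of infinite dimensional quasipolyadic equality algebras is not finitely axiomatizable over its diagonal free reducts. arXiv:1302.0365.

\end{thebibliography}

\end{document}
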